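# A baryon-meson mass bound for a charged bottom-strange tetraquark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the mass of a $[us][\bar d\bar b]$ diquark-antidiquark state from three measured masses: $2m_X\ge m_\Lambda+m_{\Xi_b}+m_B$, that is, $m_X\ge 6.09$ GeV. It holds for every spin and parity, any quark masses and any force inside the light diquark, provided that the antiquarks interact through colour-octet exchange and strings of minimal length. No Borel window, continuum threshold or fitted parameter enters. The bound is 0.39 GeV stronger than the one that follows from meson masses alone. Within this class of dynamics, neither the $X(5568)$ nor the new $B_{s0}^*(5700)$ can be a diquark-antidiquark level. We also bound the partners with zero and two strange quarks, and those with charm.

---

In 2016 the D0 Collaboration reported a $B_s^0\pi^\pm$ peak at 5568 MeV, whose flavour content would be $us\bar d\bar b$ [1]. Four other experiments did not see it [2], and a lattice calculation found no $J^P=0^+$ candidate [3]. How light such a tetraquark can be has recently become a live question again. LHCb has observed a narrow $B_s^0\pi^0$ peak at 5699 MeV, the $B_{s0}^*(5700)$ [4]. It is the natural bottom partner of the $D_{s0}^*(2317)$, for which a diquark-antidiquark structure has been proposed [5].

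The theoretical answers disagree. Zanetti, Nielsen and Khemchandani [6] showed that, for one scalar current, the QCD sum rule has no valid Borel window at the D0 mass, and obtained $m_X=(6.39\pm0.10)$ GeV. Other sum rules reproduce the D0 mass [7], or give about 5.2 GeV when factorized radiative corrections are included [8]. The treatment of two-meson states in such sum rules has also been questioned [9]. Diquark models give, for instance, 5.77 GeV [10] and 6.15 GeV [11], and comparisons with ordinary hadrons disfavour a light state [12].

Parameter-free statements can be obtained by splitting a Hamiltonian into smaller ones [13]. This is how baryons are bounded by mesons [14], and the same two-body splitting applies to tetraquarks [15]. In this paper we split the tetraquark into two baryons and one meson instead. This gives a stronger bound under weaker assumptions, and we have not found it in the literature. It is a theorem for the class of interactions specified below, not for full QCD.

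The current used in Ref. [6] is

$$
j_S=\epsilon_{abc}\epsilon_{dec}\,(u_a^TC\gamma_5s_b)(\bar d_d\gamma_5C\bar b_e^T). \tag{1}
$$

We retain only its colour structure. By a diquark-antidiquark state we mean any colour singlet in which the pair $\bar d\bar b$ is a triplet. Spins and orbital motion are unrestricted, and neither pair has to be pointlike.

We label $u,s,\bar d,\bar b$ by $1,2,3,4$, and call $Y$ the antitriplet cluster that contains $u$ and $s$. Its Hamiltonian $H_Y$ is arbitrary. It may contain instanton-induced or Goldstone-exchange forces, or additional degrees of freedom. We compare four systems: the tetraquark, the baryons $Yd$ and $Yb$, and the meson $d\bar b$. Their Hamiltonians are

$$
\begin{aligned}
H_X&=H_Y+K_3+K_4+W_X,\\
H_{Yk}&=H_Y+K_k+W_{Yk}\qquad(k=3,4),\\
H_{34}&=K_3+K_4+W_{34}.
\end{aligned} \tag{2}
$$

Here $K_k$ is the kinetic energy, including the rest mass. It may be relativistic or not, and it is the same for a quark and its antiquark.

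Let $\mathcal S$ be the space of colour singlets formed from $Y$ and one colour triplet, and let $\mathcal H_k$ be the space of position and spin states of particle $k$. The tetraquark states form $\mathcal S\otimes\mathcal H_3\otimes\mathcal H_4$, the baryon states $\mathcal S\otimes\mathcal H_k$, and the meson states $\mathcal H_3\otimes\mathcal H_4$. All four Hamiltonians therefore act on the tetraquark space, with the identity on the missing factor. Since $H_Y$, $K_3$ and $K_4$ each occur in exactly two subsystems,

$$
2H_X=H_{Y3}+H_{Y4}+H_{34}+\Delta, \tag{3}
$$

where

$$
\Delta=2W_X-W_{Y3}-W_{Y4}-W_{34}. \tag{4}
$$

We now show that $\Delta\ge0$ for two kinds of interaction, and hence for their sum.

The first kind is colour-octet exchange. With $T_k^c$ the colour generators of the two antiquarks, it reads

$$
W=\mathcal A_3^cT_3^c+\mathcal A_4^cT_4^c-\tfrac34\,T_3^cT_4^c\,v_{34}. \tag{5}
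$$

The $\mathcal A_k^c$ are arbitrary colour-octet operators acting on $Y$ and on $\mathcal H_k$, and $v_{34}$ is an arbitrary operator on $\mathcal H_3\otimes\mathcal H_4$. As in gluon exchange, a quark couples to the same operators through its own generator $t^c$. Thus $W_{Yk}=\mathcal A_k^ct^c$, while $T_3^cT_4^c=-4/3$ in the meson gives $W_{34}=v_{34}$. This class contains every pair potential proportional to $T_i^cT_j^c$, including spin-spin, spin-orbit, tensor and momentum-dependent terms.

Let $P$ project the pair $(34)$ on the triplet, so that $W_X=PWP$. Exchanging the two colour indices acts as $-1$ on the triplet and interchanges $T_3^c$ with $T_4^c$. The projections of these two generators are therefore equal, and their sum is $t^c$. Using also the Casimir eigenvalue $4/3$, we have

$$
PT_3^cP=PT_4^cP=\tfrac12t^c,\qquad PT_3^cT_4^cP=-\tfrac23P. \tag{6}
$$

It follows that $W_X=\tfrac12(W_{Y3}+W_{Y4}+W_{34})$, so $\Delta=0$.

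The second kind is confinement by strings of tension $\sigma\ge0$, with an optional energy $E_J\ge0$ for each junction:

$$
W_X=\sigma L_X+2E_J,\qquad W_{Yk}=\sigma L_{Yk}+E_J,\qquad W_{34}=\sigma r_{34}. \tag{7}
$$

Here $L_{Yk}$ is the length of the shortest Y-shaped string joining particles $1,2,k$, and

$$
L_X=\min_{\mathbf y,\mathbf z}\big(|\mathbf r_1-\mathbf y|+|\mathbf r_2-\mathbf y|+|\mathbf y-\mathbf z|+|\mathbf z-\mathbf r_3|+|\mathbf z-\mathbf r_4|\big). \tag{8}
$$

Gluon exchange plus this double-Y string is the form that fits the lattice potential of the connected four-quark configuration [16].

At the minimum, call the five lengths in Eq. (8) $l_1,l_2,l_0,l_3,l_4$. Removing leg 4 leaves a string that joins $1,2,3$. Removing leg 3 leaves one that joins $1,2,4$. The two removed legs together join 3 to 4. Hence

$$
L_{Y3}\le l_1+l_2+l_0+l_3,\qquad L_{Y4}\le l_1+l_2+l_0+l_4,\qquad r_{34}\le l_3+l_4. \tag{9}
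$$

The right-hand sides add up to $2L_X$, so $\Delta\ge2E_J\ge0$.

The only remaining assumption is that the dynamics produces no ordinary hadron, at rest or moving, below the lightest observed one with the same flavours:

$$
H_{Y3}\ge m_\Lambda,\qquad H_{Y4}\ge m_{\Xi_b},\qquad H_{34}\ge m_B. \tag{10}
$$

The flavours in each subsystem are all different, so the Pauli principle imposes no further condition. The inequalities (10) remain true after tensoring with the identity. Inserting them in Eq. (3), and taking wave packets of vanishing total momentum, we find that every diquark-antidiquark level satisfies

$$
\boxed{\,m_X\ge\tfrac12\left(m_\Lambda+m_{\Xi_b}+m_B\right).\,} \tag{11}
$$

If $Y$ is replaced by a single antiquark, Eq. (11) becomes the baryon-meson inequality of Ref. [14]. The new point is that the argument survives when $Y$ is an extended cluster with its own dynamics.

**Table I.** Input masses in MeV [17].

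| Baryon | Mass | Meson | Mass | Meson | Mass |
|---|---|---|---|---|---|
| $\Lambda$ | 1115.7 | $B^0$ | 5279.7 | $\pi^+$ | 139.6 |
| $\Xi_b^0$ | 5791.9 | $B^+$ | 5279.4 | $K^+$ | 493.7 |
| $\Xi_b^-$ | 5797.0 | $B_s^0$ | 5366.9 | $K^0$ | 497.6 |
| $\Lambda_b$ | 5619.6 | | | | |

With the $\Lambda$, $\Xi_b^0$ and $B^0$ masses of Table I we get

$$
m_X\ge 6094\ \text{MeV}. \tag{12}
$$

Isospin breaking changes this number by a few MeV. The $X(5568)$ lies 526 MeV below the bound, whatever its spin and parity. The same is true, by smaller or larger margins, of the values in Refs. [7, 8, 10], which therefore cannot be levels of any Hamiltonian in this class. The values in Refs. [6, 11] are allowed.

If quark-antiquark annihilation is neglected and the forces are the same for $u$ and $d$, the neutral states $[qs][\bar q\bar b]$ of either isospin have the same Hamiltonian. The $B_{s0}^*(5700)$ is then 395 MeV below the lowest possible level.

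For comparison, the two-body splitting [15] requires that all forces, including the one inside $Y$, be pair potentials proportional to $T_i^cT_j^c$. It gives

$$
m_X\ge\tfrac12(m_{K^+}+m_{B^0})+\tfrac14(m_{\pi^+}+m_{K^0}+m_{B^+}+m_{B_s})=5708\ \text{MeV}. \tag{13}
$$

This is too close to the $B_{s0}^*(5700)$ to decide its nature. It also involves the pion and the kaon, which constituent models describe poorly. Equation (12) is 386 MeV higher and involves neither. In Appendix A we show that no other splitting into these baryon and meson Hamiltonians does better.

To see how stable the result is, we relax each assumption in turn. If a model places all three hadrons in Eq. (10) too low by $\delta$, the bound drops by $3\delta/2$. If it contains forces outside our class, such as pion exchange between the $\bar d$ and the diquark, Eq. (3) still gives

$$
m_X\ge6094\ \text{MeV}+\tfrac12\langle\Delta\rangle. \tag{14}
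$$

Reaching the D0 mass would then require $\langle\Delta\rangle\le-1.05$ GeV.

We can also allow other components in the wave function. Let $H$ act on a larger space, with $PHP=H_X$, where $P$ now projects on the diquark-antidiquark subspace. Let $\psi$ be a normalized eigenstate with energy $m$, for example in a large box. Write $p=\|P\psi\|^2$, and let $E$ and $E'$ be the mean energies of $P\psi$ and $(1-P)\psi$.

Taking the scalar product of $(H-m)\psi=0$ with each component gives two equations, whose cross terms have the same real part. Their difference is $p(E-m)=(1-p)(E'-m)$. Since $E\ge6094$ MeV, a state with $m=5568$ MeV must have

$$
E'\ge m+\frac{p}{1-p}\times526\ \text{MeV}. \tag{15}
$$

A diquark-antidiquark probability of 80% requires $E'>7.6$ GeV, and one of 90% requires $E'>10$ GeV. Equation (15) does not exclude two-meson molecules, or states with strong triplet-sextet mixing such as that of Ref. [18]. Some restriction on colour is unavoidable, since the $B_s\pi$ continuum starts at 5.51 GeV.

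For spinless quarks the argument extends to retarded interactions, and it then bounds the two-point function itself. In the worldline representation [19], the regularized Euclidean correlator of a hadron $h$ is

$$
\Pi_h(x)=\int\prod_{i\in h}d\mu_i\;e^{-S_h}, \tag{16}
$$

where $d\mu_i$ is a positive measure on the paths of particle $i$ from $0$ to $x$. It includes the kinetic and self-energy terms. With the colour factors of Eq. (6), we take

$$
\begin{aligned}
S_X&=U_Y+\tfrac12U_{34}+\tfrac14\sum_{k=3,4}(U_{1k}+U_{2k})+\sigma A_X,\\
S_{Yk}&=U_Y+\tfrac12(U_{1k}+U_{2k})+\sigma A_{Yk},\\
S_{34}&=U_{34}+\sigma A_{34}.
\end{aligned} \tag{17}
$$

Each $U$ is an arbitrary real functional of the two paths concerned, with $U_Y$ depending on paths 1 and 2. Each $A$ is the minimal area of the corresponding string surface. Cutting the five sheets of the tetraquark surface as in Eq. (9) gives $2A_X\ge A_{Y3}+A_{Y4}+A_{34}$. Hence $e^{-S_X}\le fgh$, with $f=e^{-S_{Y3}/2}$, $g=e^{-S_{Y4}/2}$ and $h=e^{-S_{34}/2}$.

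We apply the Cauchy-Schwarz inequality first to the integral over $d\mu_Y=d\mu_1d\mu_2$, and then to the one over $d\mu_3d\mu_4$:

$$
\begin{aligned}
\Pi_X(x)&\le\int d\mu_3\,d\mu_4\;h\,\Big(\int d\mu_Yf^2\Big)^{1/2}\Big(\int d\mu_Y\,g^2\Big)^{1/2}\\
&\le\big[\Pi_{Y3}(x)\,\Pi_{Y4}(x)\,\Pi_{34}(x)\big]^{1/2}.
\end{aligned} \tag{18}
$$

This last step is the Loomis-Whitney inequality [20]. Equation (18) holds at every distance, and its large-distance limit is Eq. (11) for the masses of the spinless theory. If $\Pi_X$ has a positive spectral density, that density vanishes below the bound. A Borel sum rule built from the exact correlator of this theory then cannot return a lower mass, for any Borel parameter or threshold.

The proof of Eq. (11) carries over to other flavours, with the results in Table II. The second and third rows are the states with zero and two strange quarks studied in Ref. [6]. For these we neglect annihilation, as was done there. They also lead to baryons with a repeated flavour, so we assume that Eq. (10) holds without antisymmetrizing the repeated quarks.

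**Table II.** Lower bounds in MeV. The additional inputs [17] are $m_n=939.6$, $m_{\Xi^0}=1314.9$, $m_{\Lambda_c}=2286.5$, $m_{\Xi_c^+}=2467.7$, $m_{D^+}=1869.7$ and $m_{D_s}=1968.4$.

| State | Hadrons in the bound | Bound | Sum rule of Ref. [6] |
|---|---|---|---|
| $[us][\bar d\bar b]$ | $\Lambda,\ \Xi_b^0,\ B^0$ | 6094 | $6390\pm100$ |
| $[ud][\bar d\bar b]$ | $n,\ \Lambda_b,\ B^0$ | 5919 | $6100\pm160$ |
| $[us][\bar s\bar b]$ | $\Xi^0,\ \Xi_b^0,\ B_s$ | 6237 | $6390\pm170$ |
| $[ud][\bar s\bar b]$ | $\Lambda,\ \Lambda_b,\ B_s$ | 6051 | |
| $[us][\bar d\bar c]$ | $\Lambda,\ \Xi_c^+,\ D^-$ | 2727 | |
| $[ud][\bar s\bar c]$ | $\Lambda,\ \Lambda_c,\ D_s$ | 2685 | |

In the charm sector the improvement changes the conclusion. The analogue of Eq. (13) gives only 2.30 GeV for $[us][\bar d\bar c]$. This would allow both the $D_{s0}^*(2317)$ and the $T_{c\bar s}(2327)$ structure [21] to be diquark-antidiquark levels. Our bound is about 400 MeV above both. The exotic states observed near 2.9 GeV [22] satisfy the last two bounds with about 0.2 GeV to spare.

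In summary, we have shown that a $[us][\bar d\bar b]$ state cannot be lighter than $\tfrac12(m_\Lambda+m_{\Xi_b}+m_B)=6.09$ GeV if its antiquarks interact through colour-octet exchange and minimal strings. Reference [6] argued that the $X(5568)$ is too light to be described by one scalar current, using criteria for the Borel window. In the class considered here the conclusion becomes an exact inequality. It covers all spins, parities and diquark sizes, and it reaches the $B_{s0}^*(5700)$ as well. It does not fix the mass of the lowest level or show that this level is narrow.

## Appendix A: Other splittings and the accuracy of the bound

For pair potentials, $H_{ij}=K_i+K_j+v_{ij}$, and a baryon has $H_{ijk}=\tfrac12(H_{ij}+H_{ik}+H_{jk})$. The tetraquark Hamiltonian is $H_X=\sum_{i<j}w_{ij}H_{ij}$, with $w_{12}=w_{34}=1/2$ and the other four weights equal to $1/4$.

Since the $v_{ij}$ are arbitrary, the most general splitting gives weights $b_{ijk}\ge0$ to the four baryons and $w_{ij}-\tfrac12\sum_kb_{ijk}\ge0$ to the six mesons. It raises Eq. (13) by $\sum b_{ijk}\,g_{ijk}$, where

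$$
g_{ijk}=m_{ijk}-\tfrac12(m_{ij}+m_{ik}+m_{jk}). \tag{A1}
$$

Table I gives $g_{123}=550$, $g_{124}=222$, $g_{134}=270$ and $g_{234}=225$ MeV. Set $\beta=\max(b_{123},b_{124})$. The constraints from the four quark-antiquark pairs imply $b_{134},b_{234}\le\tfrac12-\beta$. The gain is therefore at most

$$
\big[772\,\beta+495\,(\tfrac12-\beta)\big]\ \text{MeV}\le386\ \text{MeV}, \tag{A2}
$$

and Eq. (11) attains this value.

As a solvable check, take four nonrelativistic particles of equal mass $m$, with $v_{ij}=\tfrac12m\omega^2r_{ij}^2$. The internal frequencies, in units of $\omega$, are:

- $\sqrt2$ for the meson;
- $\sqrt{3/2}$, twice, for the baryon;
- $\sqrt{3/2}$, twice, and $1$ for the tetraquark.

In units of $3\omega/2$, the exact tetraquark energy above the rest masses is $\sqrt6+1=3.449$. Equation (11) gives $\sqrt6+1/\sqrt2=3.157$, or 92% of the exact value. The two-body splitting gives $2\sqrt2=2.828$, or 82%.
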